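# A nonlinear quantum Master Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantum MacMahon Master Theorem concerns commuting linear forms with noncommuting coefficients. We remove the linearity assumption. The result is a right-quantum Lagrange–Good formula, which contains the Garoufalidis–Lê–Zeilberger theorem, Good's multivariable Lagrange formula and Gessel's noncommutative Lagrange formula. We also prove a multiparameter version, and a version for non-graded endomorphisms of augmented algebras that extends the Koszul and $N$-Koszul Master Theorems.

## 1. Introduction

Throughout, $R$ is an associative ring with $1$, and $x,y,z,t$ are $r$-tuples of central indeterminates. For an $r$-tuple $g$ and $\alpha\in\mathbb N^r$ we write $g^\alpha=g_1^{\alpha_1}\cdots g_r^{\alpha_r}$. Determinants are column determinants:
$$\det(b_{ij})=\sum_\sigma \operatorname{sgn}(\sigma)\,b_{\sigma_1 1}\cdots b_{\sigma_r r}.$$

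### 1.1 Known results

A matrix $(a_{ij})$ over $R$ is *right-quantum*, or a *Manin matrix* [Ma, CFR], if the linear forms $f_i=\sum_j a_{ij}x_j$ commute with each other. This is equivalent to relations (R1) and (R2) of Foata and Han [FH1]. The main theorem of [FH1] is the case $q=1$ of the theorem of Garoufalidis, Lê and Zeilberger [GLZ]. For such a matrix it says
$$\det(\delta_{ij}-t_ia_{ij})\cdot\sum_{n\in\mathbb N^r}t^n[x^n]f^n=1. \tag{1}$$
It has since been extended in several ways.

* Konvalinka and Pak [KP] proved a multiparameter version, for $x_jx_i=q_{ij}x_ix_j$, and a $\beta$-extension. See also [JLZ].
* Hai and Lorenz [HL] replaced the polynomial ring by any Koszul algebra. Etingof and Pak [EP] treated the $N$-symmetric algebras, and Hai, Kriegk and Lorenz [HKL] all $N$-Koszul superalgebras. Molev and Ragoucy [MR] treated right-quantum supermatrices.
* Konvalinka [Ko] evaluated the off-diagonal sums $\sum_n t^n[x^{n+d}]f^n$. Han [Han] recently refined (1) by a right-quantum matrix-tree theorem.

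All these results concern **linear** substitutions.

For **nonlinear** $f_i\in R[[x]]$ with $R$ commutative, there is Good's formula [Go]. If $G_i=t_if_i(G)$, then
$$\sum_n t^n[x^n]\,u f^n=\frac{u(G)}{\det\big(\delta_{ij}-t_i\,\partial_jf_i(G)\big)}. \tag{2}$$
For noncommutative $R$ and $r=1$ there is Gessel's formula [Ge]; see also [PPR]. Krattenthaler [Kr] gave some $q$-analogues in several variables. As the introduction of [KP] points out, no reasonable generalization of the Master Theorem followed from the $q$- and noncommutative Lagrange formulas. To my knowledge, no common generalization of (1) and (2) was known.

### 1.2 New results

Let $G,H$ be $r$-tuples in $R[[t]]$ without constant terms. For $u=\sum u_\alpha x^\alpha$ and $w=\sum w_{\beta\gamma}y^\beta z^\gamma$, define right, left and two-sided evaluation by
$$u|G\rangle=\sum u_\alpha G^\alpha,\qquad \langle H|u=\sum H^\alpha u_\alpha,\qquad \langle H|w|G\rangle=\sum H^\beta w_{\beta\gamma}G^\gamma .$$
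Put $x^{(j)}=(z_1,\dots,z_j,y_{j+1},\dots,y_r)$, so that $x^{(0)}=y$ and $x^{(r)}=z$. The divided differences of $u$ are
$$\Delta_ju=\frac{u(x^{(j-1)})-u(x^{(j)})}{y_j-z_j}\in R[[y,z]].$$

Given $f_1,\dots,f_r\in R[[x]]$, each of the two systems
$$G_i=t_i\,f_i|G\rangle,\qquad\qquad H_i=t_i\,\langle H|f_i$$
has a unique solution without constant terms, by $t$-adic iteration. Define
$$\mathrm{Bos}=\sum_{n\in\mathbb N^r}t^n[x^n]f^n,\qquad \mathrm{Ferm}=\big\langle H\big|\det(\delta_{ij}-t_i\Delta_jf_i)\big|G\big\rangle .$$

**Theorem 1 (quantum Lagrange–Good formula).** *Let $f_1,\dots,f_r\in R[[x]]$ be any pairwise commuting power series. Then the $G_i$ commute pairwise, the $H_i$ commute pairwise, and*
$$\mathrm{Ferm}\cdot\mathrm{Bos}=\mathrm{Bos}\cdot\mathrm{Ferm}=1 .$$
*More generally, for all $u,v\in R[[x]]$,*
$$\sum_{n\in\mathbb N^r}t^n[x^n]\,(u\,f^n\,v)=\big(u|G\rangle\big)\;\mathrm{Ferm}^{-1}\;\big(\langle H|v\big). \tag{3}$$

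Three known theorems are special cases.

* If the $f_i$ are linear forms, then $\Delta_jf_i=a_{ij}$ and we get (1).
* If $R$ is commutative, then $H=G$ and $\Delta_jf_i(G,G)=\partial_jf_i(G)$, so we get (2).
* If $r=1$, the hypothesis is empty and we get, in essence, Gessel's formula.

The universal case is the ring with generators $f_{i,\alpha}$ and relations $\sum_{\alpha+\beta=\gamma}[f_{i,\alpha},f_{j,\beta}]=0$. The right-quantum algebra of [FH1] is its quotient by all generators with $|\alpha|\ne1$.

**Example.** Let $r=2$, $f_1=\sum a_{kl}x_1^kx_2^l$ and $f_2=\sum b_{kl}x_1^kx_2^l$. Modulo $t_1^2$ and $t_2^2$,
$$\mathrm{Ferm}\equiv1-t_1a_{10}-t_2b_{01}+t_1t_2\,(a_{10}b_{01}-b_{10}a_{01}-b_{00}a_{11}-b_{11}a_{00}).$$
The coefficient of $t_1t_2$ in $\mathrm{Ferm}\cdot\mathrm{Bos}$ is then exactly $[x_1x_2](f_1f_2-f_2f_1)$.

The other new results are the following.

* **Theorem 2** (§2) is a Master Theorem for augmented algebras and homomorphisms that need not preserve any grading. Its degree-preserving case contains the Koszul and $N$-Koszul Master Theorems (§6).
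* **Theorem 3** (§4) is an explicit multiparameter version of Theorem 1. Its linear case is the main theorem of [GLZ] and of [KP].
* Section 5 gives a Jacobian formula for $G^\alpha$ modulo commutators and evaluates all off-diagonal sums in the nonlinear case. It also proves a converse to Theorem 1.

The $\beta$-extension of [KP] and the forest expansion of [Han] refine the linear case in other directions. We do not generalize them here.

**Sources of ideas.** Viewing the $f_i$ as a noncommutative endomorphism is due to Manin [Ma]. Taking traces along a resolution is the method of [HL]. Its one-sided Koszul complex does not apply directly when the $f_i$ have constant terms, so we use a bimodule resolution and factor the resulting traces. Theorem 2 is modelled on the local Atiyah–Bott formula [AB]. The use of two mirror-image solutions goes back to [Ge]. Determinants of divided differences (Bezoutians) are classical in commutative residue theory [SS], and similar expressions occur in chain maps between bar and Koszul resolutions [SW].

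## 2. The Master Theorem for augmented algebras

### 2.1 Traces

Let $\mathbf k$ be a commutative ring and $\Lambda$ a $\mathbf k$-algebra. Write $\Lambda M=\Lambda\otimes_{\mathbf k}M$. Any $\mathbf k$-linear map $M'\to M$ is extended $\Lambda$-linearly without change of notation.

A $\mathbf k$-linear map $T:M\to\Lambda M'$ has *finite rank* if it is a finite sum $T=\sum_\nu\xi_\nu(\cdot)\,n_\nu$ with $\xi_\nu\in M^*$ and $n_\nu\in\Lambda M'$. If $M'=M$ is free with basis $\mathcal B$, put
$$\operatorname{Tr}T=\sum_{b\in\mathcal B}[b]\,T(b)=\sum_\nu\xi_\nu(n_\nu)\in\Lambda .$$
The first sum has finitely many nonzero terms, and the second shows that it does not depend on $\mathcal B$. If $M,M'$ are free, $T:M\to\Lambda M'$ has finite rank, and $S:M'\to M$ is $\mathbf k$-linear, then
$$\operatorname{Tr}(ST)=\operatorname{Tr}(TS). \tag{4}$$
Indeed, both sides equal $\sum_\nu\xi_\nu(Sn_\nu)$. No commutativity of $\Lambda$ is needed, because $S$ has scalar entries.

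### 2.2 Statement

Let $A$ be a $\mathbf k$-algebra that is free as a $\mathbf k$-module. Let $\varepsilon:A\to\mathbf k$ be an algebra homomorphism, with kernel $A_+$. Let $\mathfrak m\subset\Lambda$ be a two-sided ideal with $\mathfrak m^N=0$. Power series statements will follow by truncation.

Fix a unital algebra homomorphism of finite rank
$$\varphi:A\to\Lambda A,\qquad\text{with}\quad \varphi(A_+)\subset\mathfrak mA .$$
Since $\varphi$ kills $A_+^N$, finite rank is automatic when $A/A_+^N$ is free of finite rank. This covers polynomial rings, and all finitely generated $A$ when $\mathbf k$ is a field. Put
$$\mathrm{Bos}_\varphi=\operatorname{Tr}\varphi,\qquad \tau(u,v)=\operatorname{Tr}\big(b\mapsto u\,\varphi(b)\,v\big)\quad(u,v\in\Lambda A).$$

**Evaluation at the fixed point.** Define $\Phi,\Psi:\Lambda A\to\Lambda A$ by
$$\Phi(c\otimes a)=c\,\varphi(a),\qquad\Psi(c\otimes a)=\varphi(a)\,c .$$
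Both maps fix $\Lambda$ pointwise and send $\mathfrak m^jA_+$ into $\Lambda+\mathfrak m^{j+1}A_+$. Hence
$$\lambda=\Phi^N,\qquad\rho=\Psi^N$$
take values in $\Lambda$, and $\lambda\Phi=\lambda$, $\rho\Psi=\rho$. The map $\lambda$ is left $\Lambda$-linear and $\rho$ is right $\Lambda$-linear.

**Lifts.** Take an exact sequence of $A$-bimodules
$$\cdots\xrightarrow{d}P_1\xrightarrow{d}P_0\xrightarrow{d}P_{-1}=A\to0,\qquad P_p=A\otimes W_p\otimes A\quad(p\ge0),$$
where $W_p$ is $\mathbf k$-free with basis $\mathcal W_p$. Each $\Lambda P_p$ is a bimodule over $\Lambda A$, with the factors from $\Lambda$ multiplied in the order written.

A *lift* of $\varphi$ is a family of $\mathbf k$-linear maps $F_p:P_p\to\Lambda P_p$ such that
$$F_{-1}=\varphi,\qquad dF=Fd,\qquad F(amb)=\varphi(a)F(m)\varphi(b)\quad(a,b\in A).$$
It is *finite* if $F(w)=0$ for all but finitely many $w\in\bigsqcup_p\mathcal W_p$.

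Fix a finite lift. For $w\in\mathcal W_p$, write the component of $F(w)$ in $\Lambda(A\otimes w\otimes A)$ as $\sum_\nu c_\nu\otimes(a_\nu\otimes w\otimes b_\nu)$. Put
$$\chi(w)=\sum_\nu\rho(a_\nu)\,c_\nu\,\lambda(b_\nu),\qquad \mathrm{Ferm}_\varphi=\sum_{p\ge0}(-1)^p\sum_{w\in\mathcal W_p}\chi(w).$$

**Theorem 2.** *For all $u,v\in\Lambda A$,*
$$\tau(u,v)=\lambda(u)\,\mathrm{Bos}_\varphi\,\rho(v). \tag{5}$$
*For every finite lift,*
$$\mathrm{Ferm}_\varphi\cdot\mathrm{Bos}_\varphi=\mathrm{Bos}_\varphi\cdot\mathrm{Ferm}_\varphi=1. \tag{6}$$
*A finite lift exists in each of the following cases:*

1. *$\bigoplus_pW_p$ has finite rank;*
2. *$\mathbf k$ is a field, $A$ is connected graded and generated by a finite-dimensional $A_1$, $A_+=A_{\geq1}$, and $P$ is the minimal graded resolution.*

### 2.3 Proof

Write $B=\mathrm{Bos}_\varphi$. The augmented complex $P$ is an exact, bounded-below complex of free $\mathbf k$-modules. So there are $\mathbf k$-linear maps $\eta:P_p\to P_{p+1}$ with $d\eta+\eta d=1$.

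**Step 1: $B$ is invertible.** Modulo $\mathfrak m$, the map $\varphi$ is $a\mapsto\varepsilon(a)1$, which has trace $1$. Thus $B\in1+\mathfrak m$.

**Step 2: proof of (5).** Clearly $\tau(cu,vc')=c\,\tau(u,v)\,c'$ for $c,c'\in\Lambda$. Let $a\in A$. Apply (4) with $S$ equal to left multiplication by $a$, and then to right multiplication by $a$. This gives
$$\tau(a,v)=\operatorname{Tr}\big(b\mapsto\varphi(ab)v\big)=\tau(\varphi(a),v),$$
$$\tau(u,a)=\operatorname{Tr}\big(b\mapsto u\varphi(ba)\big)=\tau(u,\varphi(a)).$$
Hence $\tau(u,v)=\tau(\Phi u,v)=\tau(u,\Psi v)$ for all $u,v$. Iterating,
$$\tau(u,v)=\tau(\lambda(u),\rho(v))=\lambda(u)B\rho(v).$$

**Step 3: the trace on $P_p$.** For $p\ge0$ we have $F_p(a\otimes w\otimes b)=\varphi(a)F(w)\varphi(b)$. So $F_p$ has finite rank, since $\varphi$ has finite rank and the lift is finite.

Let $a,b$ run over a basis of $A$. The diagonal entry of $F_p$ at $a\otimes w\otimes b$ is
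$$\sum_\nu\Big([a]\big(\varphi(a)a_\nu\big)\Big)\;c_\nu\;\Big([b]\big(b_\nu\varphi(b)\big)\Big).$$
Its sum over $a$ and $b$ is $\sum_\nu\tau(1,a_\nu)\,c_\nu\,\tau(b_\nu,1)$. By (5) this equals $B\chi(w)B$. Therefore
$$\sum_{p\ge0}(-1)^p\operatorname{Tr}F_p=B\cdot\mathrm{Ferm}_\varphi\cdot B. \tag{7}$$

**Step 4: the Hopf trace argument.** Let $\mu_p$ be the trace of $F_p\eta d$ on $P_p$. Then $\mu_{-1}=0$, and $\mu_p=0$ for large $p$. By (4),
$$\operatorname{Tr}(F_pd\eta)=\operatorname{Tr}(dF_{p+1}\eta)=\operatorname{Tr}(F_{p+1}\eta d)=\mu_{p+1}.$$
So $\operatorname{Tr}F_p=\mu_p+\mu_{p+1}$ for $p\geq-1$. The left side of (7) therefore telescopes to $\mu_0=\operatorname{Tr}F_{-1}=B$. Thus $B\cdot\mathrm{Ferm}_\varphi\cdot B=B$, and Step 1 gives (6).

**Step 5: existence of finite lifts.** Define recursively
$$F_p(a\otimes w\otimes b)=\varphi(a)\,\big(\eta F_{p-1}(dw)\big)\,\varphi(b).$$
By induction $F_{p-1}(dw)$ is a cycle, so $dF_p(w)=F_{p-1}(dw)$. Hence $F$ is a lift. In case 1 it is finite.

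In case 2, take the bases $\mathcal W_p$ homogeneous. We have $\varphi(A_n)\subset\mathfrak m^nA$. By induction on $p$, the map $F_p$ sends elements of internal degree $n$ into $\mathfrak m^nP_p$. So $F(w)=0$ when $\deg w\ge N$. The space $W_p\cong\operatorname{Tor}^A_p(\mathbf k,\mathbf k)$ is finite-dimensional in each degree and vanishes in degrees below $p$, as the normalized bar complex shows. Only finitely many $w$ therefore have degree less than $N$. ∎

## 3. Proof of Theorem 1

Take $\mathbf k=\mathbb Z$, $A=\mathbb Z[x]$ and $\varepsilon(x_i)=0$. A map $\varphi$ as in §2 is the same as a tuple of pairwise commuting polynomials $\varphi_i=\varphi(x_i)\in\mathfrak m[x]$.

### 3.1 The maps λ and ρ

**Lemma 1.** *Put $g_i=\lambda(x_i)$ and $h_i=\rho(x_i)$. The $g_i$ commute pairwise, and so do the $h_i$. Moreover*
$$\lambda(u)=u|g\rangle,\qquad\rho(v)=\langle h|v,\qquad g_i=\varphi_i|g\rangle,\qquad h_i=\langle h|\varphi_i .$$

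*Proof.* Since $x_i$ is central, $\tau(ux_i,v)=\tau(u,x_iv)$. By (5),
$$\lambda(ux_i)\,B\,\rho(v)=\lambda(u)\,B\,\rho(x_iv).$$
Taking $u=v=1$ gives $g_iB=Bh_i$. Taking $v=1$ and cancelling $B$ then gives $\lambda(ux_i)=\lambda(u)g_i$. Taking $u=1$ gives $\rho(x_iv)=h_i\rho(v)$.

In particular $g_ig_j=\lambda(x_ix_j)=g_jg_i$, and likewise for $h$. The formulas for $\lambda$ and $\rho$ follow by one-sided linearity. The last two equations are $\lambda=\lambda\Phi$ and $\rho=\rho\Psi$ evaluated at $x_i$. ∎

### 3.2 An explicit lift

Identify $A\otimes A$ with $\mathbb Z[y,z]$, where $x$ acts as $y$ on the left and as $z$ on the right. We use the Koszul resolution of the regular sequence $y_1-z_1,\dots,y_r-z_r$:
$$P_p=\bigoplus_{|J|=p}\mathbb Z[y,z]\,w_J,\qquad dw_J=\sum_{l=1}^p(-1)^{l-1}(y_{j_l}-z_{j_l})\,w_{J\setminus j_l}.$$
Here $J=\{j_1<\dots<j_p\}\subset\{1,\dots,r\}$, and $P_0\to A$ sets $y=z=x$. For $u,v\in\Lambda[x]$ and $Q\in\Lambda[y,z]$, the bimodule structure is $u\cdot Qw_J\cdot v=u(y)\,Q\,v(z)\,w_J$.

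For $|I|=|J|$ put $D_{I,J}=\det(\Delta_j\varphi_i)_{i\in I,\,j\in J}$, with $D_{\varnothing,\varnothing}=1$.

**Lemma 2.** *The formula $F(w_I)=\sum_{|J|=|I|}D_{I,J}\,w_J$ defines a lift of $\varphi$.*

*Proof.* It suffices to check $dF(w_I)=F(dw_I)$. This is clear for $I=\varnothing$.

Let $\theta_1,\dots,\theta_r$ generate an exterior algebra and commute with $\Lambda[x,y,z]$. Put
$$\omega_j=\sum_i\theta_i\,\varphi_i(x^{(j)})\quad(0\le j\le r),\qquad\zeta_j=\sum_i\theta_i\,\Delta_j\varphi_i\quad(1\le j\le r).$$
Write $\theta_I$ and $\zeta_J$ for products in increasing order of the indices. Then
$$\zeta_J=\sum_{|I|=|J|}\theta_ID_{I,J},\qquad(y_j-z_j)\,\zeta_j=\omega_{j-1}-\omega_j .$$
Because the $\varphi_i$ commute, $(\sum_i\theta_i\varphi_i)^2=0$. Apply $\Delta_j$ to this equation, using the Leibniz rule
$$\Delta_j(uv)=u(x^{(j-1)})\,\Delta_jv+(\Delta_ju)\,v(x^{(j)}).$$
The result is
$$\omega_{j-1}\zeta_j+\zeta_j\omega_j=0. \tag{8}$$

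Fix $K=\{k_1<\dots<k_m\}$, and put $k_0=0$, $k_{m+1}=r+1$. We have
$$\sum_{|I|=m+1}\theta_I\,dF(w_I)=\sum_{|J|=m+1}\zeta_J\,dw_J .$$
The coefficient of $w_K$ in this expression is
$$\sum_{l=0}^m(-1)^l\sum_{k_l<j<k_{l+1}}\zeta_{k_1}\cdots\zeta_{k_l}\,(\omega_{j-1}-\omega_j)\,\zeta_{k_{l+1}}\cdots\zeta_{k_m}.$$
The inner sum telescopes, leaving
$$\sum_{l=0}^m(-1)^l\,\zeta_{k_1}\cdots\zeta_{k_l}\,(\omega_{k_l}-\omega_{k_{l+1}-1})\,\zeta_{k_{l+1}}\cdots\zeta_{k_m}.$$
For $1\le l\le m$, the first half of term $l$ cancels the second half of term $l-1$, by (8) with $j=k_l$. What remains is
$$\omega_0\zeta_K-(-1)^m\zeta_K\omega_r. \tag{9}$$

On the other hand, for $I=\{i_1<\dots<i_{m+1}\}$,
$$F(dw_I)=\sum_l(-1)^{l-1}\Big(\varphi_{i_l}(y)\,F(w_{I\setminus i_l})-F(w_{I\setminus i_l})\,\varphi_{i_l}(z)\Big),$$
and $(-1)^{l-1}\theta_I=\theta_{i_l}\theta_{I\setminus i_l}$. So the coefficient of $w_K$ in $\sum_I\theta_IF(dw_I)$ is
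$$\sum_i\sum_{|L|=m}\theta_i\theta_L\big(\varphi_i(y)D_{L,K}-D_{L,K}\,\varphi_i(z)\big).$$
Since $\theta_i\theta_L=(-1)^m\theta_L\theta_i$, this also equals (9). Comparing coefficients of $\theta_I$ proves the lemma. ∎

Additivity in each column gives $\sum_I(-1)^{|I|}D_{I,I}=\det(\delta_{ij}-\Delta_j\varphi_i)$. By Lemmas 1 and 2,
$$\mathrm{Ferm}_\varphi=\big\langle h\big|\det(\delta_{ij}-\Delta_j\varphi_i)\big|g\big\rangle. \tag{10}$$

### 3.3 Passage to power series

Let $s$ be one more central variable. Take
$$\Lambda=R[s,t]/(s,t_1,\dots,t_r)^N,\qquad\mathfrak m=(s,t_1,\dots,t_r),\qquad\varphi_i=t_if_i(sx).$$
The $\varphi_i$ are commuting polynomials in $\mathfrak m[x]$. Also $u(sx)$ and $v(sx)$ lie in $\Lambda[x]$.

By Lemma 1, $sg_i=st_i\,f_i|sg\rangle$. By $\mathfrak m$-adic iteration, this system for the tuple $sg$ has only one solution in $\mathfrak m$. Hence $sg=G(st)$ in $\Lambda$, and likewise $sh=H(st)$.

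Next, $\Delta_j\varphi_i=st_i\,(\Delta_jf_i)(sy,sz)$. So (10) gives $\mathrm{Ferm}_\varphi=\mathrm{Ferm}(st)$. Finally,
$$\tau\big(u(sx),v(sx)\big)=\sum_n(st)^n[x^n](uf^nv),$$
$$\lambda(u(sx))=u|sg\rangle,\qquad\rho(v(sx))=\langle sh|v .$$

By Theorem 2 and Lemma 1, every assertion of Theorem 1 holds after the substitution $t\mapsto st$, modulo $(s,t)^N$. This substitution is injective and $N$ is arbitrary. Theorem 1 follows. ∎

## 4. The multiparameter theorem

Let $q_{ij}$ be central units of $R$ with $q_{ii}=1$ and $q_{ji}=q_{ij}^{-1}$. Let $R_{\mathbf q}[[X]]$ be the ring of series $\sum u_\alpha X^\alpha$, where the $X_i$ commute with $R$ and $X_jX_i=q_{ij}X_iX_j$. Let $E_i$ be the automorphism $t_j\mapsto q_{ji}t_j$ of $R[[t]]$, and let $\mathbf e_i$ be the $i$-th unit vector.

For $r$-tuples $g,h$ in $R[[t]]$, define twisted powers by $g^{[0]}=h^{\{0\}}=1$ and, for $\alpha\neq0$,
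$$g^{[\alpha]}=E_i\big(g^{[\alpha-\mathbf e_i]}\big)\,g_i,\qquad h^{\{\alpha\}}=h_j\,E_j^{-1}\big(h^{\{\alpha-\mathbf e_j\}}\big).$$
Here $i$ is the smallest and $j$ the largest index in the support of $\alpha$.

Given $f_i=\sum_\alpha f_{i,\alpha}X^\alpha$, let $g,h$ be the unique solutions without constant terms of
$$g_i=t_i\sum_\alpha f_{i,\alpha}\,g^{[\alpha]},\qquad h_i=t_i\sum_\alpha h^{\{\alpha\}}f_{i,\alpha}. \tag{11}$$
Define
$$\mathrm{Ferm}_{\mathbf q}=\sum(-1)^m\,t_{i_1}\cdots t_{i_m}\;\operatorname{sgn}_{\mathbf q}(\sigma)\,\kappa\;h^{\{\beta\}}\,f_{\sigma_1,\alpha^1}\cdots f_{\sigma_m,\alpha^m}\,g^{[\gamma]}. \tag{12}$$
The sum runs over

* subsets $I=\{i_1<\dots<i_m\}$ of $\{1,\dots,r\}$ and orderings $\sigma_1,\dots,\sigma_m$ of $I$;
* vectors $\alpha^1,\dots,\alpha^m\in\mathbb N^r$;
* the terms $y^\beta z^\gamma$ in the expansion of $(\Delta_{i_1}x^{\alpha^1})\cdots(\Delta_{i_m}x^{\alpha^m})$.

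The weights are monomials in the $q_{ij}$, up to sign, defined by
$$\operatorname{sgn}_{\mathbf q}(\sigma)=\prod_{a<b,\ \sigma_a>\sigma_b}(-q_{\sigma_b\sigma_a})^{-1},\qquad X^{\alpha^1}\cdots X^{\alpha^m}=\kappa\,X^\beta X_{i_1}\cdots X_{i_m}X^\gamma .$$

**Theorem 3.** *Suppose $f_jf_i=q_{ij}f_if_j$ for all $i,j$. Then for all $u,v\in R_{\mathbf q}[[X]]$,*
$$\sum_nt^n[X^n](uf^nv)=\Big(\sum_\alpha u_\alpha g^{[\alpha]}\Big)\,\mathrm{Ferm}_{\mathbf q}^{-1}\,\Big(\sum_\alpha h^{\{\alpha\}}v_\alpha\Big).$$

For linear forms $f_i$, the only terms of (12) have $\alpha^l=\mathbf e_{i_l}$, $\beta=\gamma=0$ and $\kappa=1$. Then $\mathrm{Ferm}_{\mathbf q}$ is the alternating sum of the principal quantum minors, and the case $u=v=1$ is the theorem of [GLZ] and [KP].

*Proof.* We use a twist in the spirit of the "$1=q$" principle of [FH2]. Adjoin to $R$ invertible elements $X_i,Y_i$ that commute with $R$ and satisfy
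$$X_jX_i=q_{ij}X_iX_j,\qquad Y_jY_i=q_{ij}^{-1}Y_iY_j,\qquad X_iY_j=Y_jX_i .$$
The resulting ring $R'$ has the $R$-basis $X^\alpha Y^\beta$, with $\alpha,\beta\in\mathbb Z^r$.

The map $u\mapsto\hat u=\sum u_\alpha X^\alpha x^\alpha$ is a ring homomorphism $R_{\mathbf q}[[X]]\to R'[[x]]$. The series $\tilde f_i=Y_i\hat f_i$ commute pairwise, so Theorem 1 applies to them. Let $G,H,\mathrm{Ferm}$ be their data.

The elements $Z_i=t_iX_iY_i$ commute with each other and with $R$, and $Z^n=t^nX^nY^n$. So $a\mapsto a(Z)$ is an injective ring homomorphism $R[[t]]\to R'[[t]]$. It satisfies $X_i\,a(Z)\,X_i^{-1}=(E_ia)(Z)$. Also
$$\sum_nt^n[x^n](\hat u\tilde f^n\hat v)=\sum_nZ^n[X^n](uf^nv).$$

Give $R$ degree $0$, and give $X_i,Y_i,t_i$ the degrees $(\mathbf e_i,0)$, $(0,\mathbf e_i)$, $(-\mathbf e_i,-\mathbf e_i)$. The series of degree $0$ are exactly the $a(Z)$. The equations for $G$ and $H$ read
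$$G_i=t_iY_i\sum_\alpha f_{i,\alpha}X^\alpha G^\alpha,\qquad H_i=\sum_\alpha H^\alpha X^\alpha f_{i,\alpha}\,t_iY_i. \tag{13}$$
Iteration shows that $G_i$ and $H_i$ are homogeneous of degree $(-\mathbf e_i,0)$. Hence $X_iG_i=g_i(Z)$ and $H_iX_i=h_i(Z)$ for some series $g_i,h_i$ without constant terms.

By Theorem 1 the $G_i$ commute, and so do the $H_i$. With $i,j$ as in the definition of the twisted powers,
$$X^\alpha G^\alpha=X_i\big(X^{\alpha-\mathbf e_i}G^{\alpha-\mathbf e_i}\big)G_i,\qquad H^\alpha X^\alpha=H_j\big(H^{\alpha-\mathbf e_j}X^{\alpha-\mathbf e_j}\big)X_j .$$
By induction, $X^\alpha G^\alpha=g^{[\alpha]}(Z)$ and $H^\alpha X^\alpha=h^{\{\alpha\}}(Z)$. Thus (13) becomes (11), and
$$\hat u|G\rangle=\sum u_\alpha g^{[\alpha]}(Z),\qquad\langle H|\hat v=\sum h^{\{\alpha\}}(Z)\,v_\alpha .$$

Finally, expand $\mathrm{Ferm}$ by principal minors. Its general term is
$$(-1)^mt_{i_1}\cdots t_{i_m}\operatorname{sgn}(\sigma)\;H^\beta\,Y_{\sigma_1}\cdots Y_{\sigma_m}\,f_{\sigma_1,\alpha^1}\cdots f_{\sigma_m,\alpha^m}\,X^{\alpha^1}\cdots X^{\alpha^m}\,G^\gamma .$$
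Reordering the $X$'s and the $Y$'s turns this into
$$(-1)^m\operatorname{sgn}_{\mathbf q}(\sigma)\,\kappa\;(H^\beta X^\beta)\,Z_{i_1}\cdots Z_{i_m}\,f_{\sigma_1,\alpha^1}\cdots f_{\sigma_m,\alpha^m}\,(X^\gamma G^\gamma).$$
So $\mathrm{Ferm}=\mathrm{Ferm}_{\mathbf q}(Z)$. Formula (3) is now the image of the claimed identity under the injective map $t\mapsto Z$. ∎

## 5. Consequences and a converse

In §§5.1 and 5.2 we keep the hypotheses and notation of Theorem 1.

### 5.1 The Jacobian form

Let $[R,R]$ be the additive subgroup of $R$ spanned by commutators. Put $\mathcal J=\det(\delta_{ij}-t_i\partial_jf_i)$.

**Corollary 4.** *For every $\alpha\in\mathbb N^r$, coefficientwise modulo $[R,R]$,*
$$G^\alpha\equiv\sum_nt^n[x^n]\big(x^\alpha f^n\mathcal J\big).$$

For matrix coefficients this gives every coefficient of $\operatorname{tr}G^\alpha$ directly in terms of $f$.

*Proof.* Write $\det(\delta_{ij}-t_i\Delta_jf_i)=\sum C_{\beta\gamma}y^\beta z^\gamma$. Setting $y=z=x$ gives $\mathcal J=\sum C_{\beta\gamma}x^{\beta+\gamma}$. Comparing (3) for $(u,v)=(x^\gamma,1)$ and $(1,x^\gamma)$ gives $G^\gamma\,\mathrm{Bos}=\mathrm{Bos}\,H^\gamma$.

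By (3), extended linearly in $t$, the right side of the corollary is
$$\sum G^\alpha\,\mathrm{Bos}\,H^\gamma H^\beta C_{\beta\gamma}=\sum G^\gamma G^\alpha\,\mathrm{Bos}\,H^\beta C_{\beta\gamma}.$$
Modulo commutators we may move $G^\gamma$ to the right end. The sum becomes $G^\alpha\,\mathrm{Bos}\cdot\mathrm{Ferm}=G^\alpha$. ∎

The congruence cannot be replaced by an equality. For $r=1$, $f=a+bx^2$ and $\alpha=0$, the right side is $1+(ba-ab)t^2+\cdots$.

### 5.2 All off-diagonal sums

Konvalinka [Ko] evaluated $\sum_nt^n[x^{n+d}]f^n$ for linear $f$. The next formula determines these sums for nonlinear $f$ and all $d\in\mathbb Z^r$: write $d=\beta-\alpha$ and take $u=x^\alpha$.

Let $s_1,\dots,s_r$ be central variables, and work over $R[[s]][s_1^{-1},\dots,s_r^{-1}]$. For $J\subset\{1,\dots,r\}$, substitute $x_i=s_i$ for all $i\notin J$. Then $(f_j)_{j\in J}$ is a commuting system in the variables $(x_j)_{j\in J}$. Let $G^J$ and $\mathrm{Ferm}_J$ be its data, with $\mathrm{Ferm}_\varnothing=1$. After the same substitution, put
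$$u_J=u\prod_{i\notin J}(1-t_if_i/s_i)^{-1}.$$

**Corollary 5.**
$$\sum_{\beta,n\in\mathbb N^r}s^\beta t^n[x^{n+\beta}](uf^n)=\sum_J(-1)^{|J|}\,\big(u_J|G^J\rangle\big)\Big(\prod_{j\in J}\frac{G^J_j}{s_j-G^J_j}\Big)\mathrm{Ferm}_J^{-1}.$$

*Proof.* Let $U=\sum_nt^ns^{-n}(uf^n)(s)$. The left side is the part of $U$ in which no $s_j$ has a negative exponent. By inclusion–exclusion it equals $\sum_J(-1)^{|J|}U_J$, where $U_J$ is the part in which every $s_j$ with $j\in J$ has a negative exponent.

Summing first over the $n_i$ with $i\notin J$ gives
$$U_J=\sum_{\alpha\in\mathbb Z_{>0}^J}s^{-\alpha}\sum_{n\in\mathbb N^J}t^n[x^n]\big(u_J\,x^\alpha f^n\big).$$
By Theorem 1 the inner sum is $\big(u_J|G^J\rangle\big)(G^J)^\alpha\,\mathrm{Ferm}_J^{-1}$. Summing the geometric series over $\alpha$ finishes the proof. ∎

### 5.3 The hypothesis is sharp

Commutativity of the $f_i$ is necessary for (3) once the constant terms are allowed to vary by scalars.

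**Proposition 6.** *Let $f_1,\dots,f_r\in R[[x]]$ be arbitrary, and let $s_1,\dots,s_r$ be central indeterminates. Formula (3) holds for all $u,v$ for the system $(s_i+f_i)$ over $R[s]$ if and only if the $f_i$ commute pairwise.*

*Proof.* "If" is Theorem 1.

Conversely, assume (3). The pairs $(u,v)=(x_i,1)$ and $(1,x_i)$ give $G_i\,\mathrm{Ferm}^{-1}=\mathrm{Ferm}^{-1}H_i$. The pairs $(x_i,x_j)$ and $(x_j,x_i)$ then give $G_iG_j=G_jG_i$.

Let $\Gamma$ be the solution of $\Gamma_i=s_i+t_i\,f_i|\Gamma\rangle$ in $R[[s,t]]$. Then $G$ is the image of $\Gamma$ under the injective substitution $s_i\mapsto t_is_i$. So the $\Gamma_i$ commute.

Write $\Gamma_i=s_i+t_iK_i$, where $K_i=f_i|\Gamma\rangle$ reduces to $f_i(s)$ at $t=0$. Then $0=[\Gamma_i,\Gamma_j]=t_it_j[K_i,K_j]$. Hence $[f_i(s),f_j(s)]=0$. ∎

## 6. Other algebras

Let $A$ be as in case 2 of Theorem 2, and let $R$ be a $\mathbf k$-algebra. Let $\psi:A\to R\otimes A$ be **any** algebra homomorphism. Theorem 2 applies to $\varphi(a)=t^{\deg a}\psi(a)$ over $R[t]/(t^N)$ for every $N$, where $t$ is now a single variable. It therefore gives the reciprocal of $\sum_bt^{\deg b}[b]\psi(b)$, where $b$ runs over a homogeneous basis of $A$.

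**The Koszul Master Theorems.** Suppose that $\psi$ preserves degrees. Then $\lambda$ and $\rho$ both restrict to $\varepsilon$ on $A$. So $\mathrm{Ferm}_\varphi$ is the alternating sum of the traces of the maps induced by $F$ on $W_p=\operatorname{Tor}_p^A(\mathbf k,\mathbf k)$.

These induced maps can be computed from any $\varphi$-semilinear chain map on the minimal resolution $P\otimes_A\mathbf k$ of $\mathbf k$ that lifts $\mathbf k\to\Lambda$. Indeed, two such maps are homotopic by the comparison theorem. By minimality they agree modulo $A_+$.

If $A$ is Koszul or $N$-Koszul, this minimal resolution is the Koszul complex. When $\psi$ is the coaction of Manin's bialgebra, the coaction on that complex is such a chain map. Then (6) is the Master Theorem of [HL] and the even case of that of [HKL], which includes [EP].

The super case follows as well. Adjoin to the superalgebra $R$ an element $\pi$ with $\pi^2=1$ and $\pi c=(-1)^{|c|}c\pi$. The map $c\otimes a\mapsto c\pi^{|a|}\otimes a$ is a homomorphism from the super tensor product to the ordinary one. The diagonal entry at a homogeneous basis vector $b$ becomes an even element times $\pi^{|b|}$. Since $\pi$ commutes with even elements, we may set $\pi=-1$ in (6), which turns traces into supertraces.

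**Free algebras.** As an explicit case with a noncommutative $A$ and no grading assumption, take $A=\mathbf k\langle x_1,\dots,x_r\rangle$. Let $\varphi(x_i)=\sum_wc_{i,w}\,w$ be arbitrary finite sums over words, with $c_{i,w}\in\mathfrak m$.

Use the resolution $0\to A\otimes A_1\otimes A\to A\otimes A\to A\to0$, with $d(a\otimes x_j\otimes b)=ax_j\otimes b-a\otimes x_jb$. By telescoping, a lift is given by $F(1\otimes1)=1\otimes1$ and
$$F(1\otimes x_i\otimes1)=\sum_{j}\sum_{a,b}c_{i,\,ax_jb}\;a\otimes x_j\otimes b,$$
where $a,b$ run over words. Theorem 2 gives
$$\Big(\sum_w[w]\,\varphi(w)\Big)^{-1}=1-\sum_i\sum_{a,b}\rho(a)\,c_{i,\,ax_ib}\,\lambda(b).$$
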